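\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, allcolors=cyan]{hyperref}

\title{On the Unification of Conformal and Fuzzy Gravities with Three Chiral Families of $SO(10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unifications of gravity with the $SO(10)$ GUT based on the tangent groups $SO(2,16)$ and $SO(1,17)$ lead to an even number of families. We show that one Weyl spinor of $SO(14,4)$, subject to a covariant condition of first degree in two symmetry-breaking scalars, gives exactly three chiral families and no mirrors. Every nontrivial condition of this form that leaves more than two families is equivalent to it. The families have canonical kinetic terms and are separated by an anomaly-free charge with values $1,0,-1$. The three-family spectrum is also obtained for Einstein and Fuzzy Gravities and, with the help of a rank-four tensor, for $SO(2,16)$ itself.
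\end{abstract}

\section{Introduction}

Gravity, like the interactions of the Standard Model, admits a gauge-theoretic description \cite{UK,MM,KTN}. Since the tangent group of a four-dimensional spacetime may be larger than the Lorentz group \cite{Weinberg}, a single connection can contain both the gravitational gauge fields and those of a Grand Unified Theory (GUT) \cite{Percacci,NP,CM,KP}.

The main restriction on such schemes comes from chirality. Nesti and Percacci \cite{NP} obtained one chiral $SO(10)$ family from a Majorana--Weyl spinor of $SO(11,3)$. They also pointed out that $SO(1,13)$ gives families in pairs, and that larger orthogonal groups bring in mirror families. The last difficulty is familiar from family unification in spinors. There, three families have been sought through confinement \cite{GRS,WZ}, through a conjectured strong-coupling phase \cite{BZ} (see \cite{CM} for its use with gravity), or through orbifolds of extra dimensions \cite{BBK,Reig}.

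Conformal Gravity (CG) and Fuzzy Gravity (FG) were unified with $SO(10)$ in \cite{RSZ,RSZfuzzy}, using $SO(2,16)$ and its subgroup $SO(2,4)\times SO(12)$. Three families were at first introduced by repeating the spinor representation (rep) \cite{PTZ}. The later analysis of Stefas and Zoupanos \cite{SZ} counts four families in one Weyl spinor and leaves their flavour separation open. Their unification of Einstein Gravity (EG) in $SO(1,17)$ gives two families per spinor \cite{SZEG}, so that a realistic version again needs at least four \cite{SZ26}.

In the present work we obtain three chiral families from a single spinor, without extra dimensions or assumptions about strong dynamics. We first show that in all these enlarged groups the removal of the mirrors requires a field-dependent condition on the spinor. If that condition is built from scalars of the kind used in \cite{SZ}, neither $SO(2,16)$ nor $SO(1,17)$ can give an odd number of families. This leads to another real form, $SO(14,4)$, in which the condition of lowest degree leaves either at most two families, or exactly three and no mirrors. We then give an invariant action and separate the flavours. Our condition has precedents in Dirac's supplementary condition on conformal spinors \cite{Dirac} and in the fermion constraints of Coset Space Dimensional Reduction \cite{KZ}. As in \cite{MM,RSZ}, the scalars are constrained by Lagrange multipliers, so that the enlarged symmetry is realized nonlinearly \cite{CWZ}.

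\section{Conformal Gravity}\label{sec:CG}

We begin by recalling what is needed from \cite{RSZ,SZ}. Reality properties will be essential, so we keep the physical signature throughout. By $SO(p,q)$ we mean the connected group of a metric with $p$ minus and $q$ plus signs, or its spin cover. The breaking scale is set to one.

For $SO(2,4)$ we use the indices $a=0,\dots,3$ and $5,6$, with $\eta=\mathrm{diag}(-1,1,1,1,1,-1)$. The connection consists of the spin connection $\omega^{ab}=A^{ab}$, the dilatation field $A^{56}$, and
\begin{equation}
e^a=A^a{}_5+A^a{}_6,\qquad b^a=\tfrac14\left(A^a{}_5-A^a{}_6\right),
\end{equation}
which are the vierbein and the special conformal gauge field. An adjoint scalar with a vacuum expectation value (vev) along the dilatation induces a spontaneous symmetry breaking (SSB), after which the action is
\begin{equation}\label{SCG}
S_{CG}=a_{CG}\int\epsilon_{abcd}F^{ab}\wedge F^{cd},\qquad
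F^{ab}=R^{ab}(\omega)-2\left(e^a\wedge b^b+b^a\wedge e^b\right).
\end{equation}
With the torsion and $A^{56}$ set to zero, the choice $b^a\propto e^a$ gives EG with a cosmological constant. Taking $b^a$ to be the appropriate multiple of the Schouten tensor gives Weyl Gravity.

\section{Fuzzy Gravity}\label{sec:FG}

In FG \cite{RSZfuzzy,SZ} the coordinates are identified with generators of $SO(1,5)$, and the fields take values in the resulting noncommutative algebra $\mathcal A$. The gauge group is $SO(2,4)\times U(1)$, represented by $4\times4$ matrices. The scalar that reduces the conformal group has the vev
\begin{equation}\label{fuzzyvev}
\Phi=1_{\mathcal A}\otimes\mathrm{diag}(1,1,-1,-1),
\end{equation}
where we take the eigenvalue $+1$ on the left-handed half of the $\mathbf4$. The fermions have to be matrices, on which the gravitational and internal groups act from opposite sides. Any condition imposed on them must be covariant although the entries do not commute.

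\section{Chirality and the Choice of the Unification Group}\label{sec:group}

\subsection{Families and Mirror Families}

Let $G=SO(p,q)$ act on
\begin{equation}\label{split}
\mathbb R^{p,q}=\mathbb R^{1,3}\oplus\mathbb R^{10}\oplus V_F ,
\end{equation}
and let $L=SO(1,3)\times SO(10)$. We label the ten GUT directions by $I=9,\dots,18$, with $\eta_{IJ}=\kappa\,\delta_{IJ}$ and $\kappa=\pm1$. Both $SO(2,16)$ and $SO(1,17)$ have $\kappa=+1$. With $\{\Gamma_A,\Gamma_B\}=2\eta_{AB}$, we define the commuting operators
\begin{equation}
\gamma=-\Gamma_0\Gamma_1\Gamma_2\Gamma_3,\qquad \rho=\Gamma_9\cdots\Gamma_{18},\qquad \chi=-\gamma\rho ,
\end{equation}
which satisfy $\gamma^2=\rho^2=-1$ and $\chi^2=1$. Left-handed spinors have $\gamma=i$, and the $\mathbf{16}$ has $\rho=i$. Thus $\chi=+1$ on a family $\mathbf{16}_L$ and on its conjugate $\overline{\mathbf{16}}_R$, whereas $\chi=-1$ on a mirror family $\overline{\mathbf{16}}_L$ and on $\mathbf{16}_R$.

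We regard the space $S$ of spinor components as a real vector space, so that a field and its conjugate are counted once. A family has 64 real components. Hence an $L$-invariant real subspace $W\subset S$ contains
\begin{equation}\label{count}
N_f=\tfrac1{64}\dim_{\mathbb R}W_{\chi=+1},\qquad N_m=\tfrac1{64}\dim_{\mathbb R}W_{\chi=-1}
\end{equation}
families and mirrors. Mass terms invariant under $SO(10)$ do not change $N_f-N_m$.

By a \emph{covariant condition} we mean a $G$-covariant equation without derivatives, real-linear in the spinor, whose coefficients are arbitrary functions of scalar fields. We assume that the vevs preserve $L$. The space $W$ of solutions in the vacuum is then invariant under every element of $G$ that fixes the vevs. Two restrictions follow, for any number of spinor reps.

\medskip
\textbf{A.} \emph{If $V_F\neq0$ and the condition does not involve the scalars, then $N_f=N_m$.}

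This is the obstruction noted in \cite{NP}. For a non-null direction $f$ in $V_F$, the generator $\Gamma_9\Gamma_f$ of $G$ preserves $W$, is invertible and anticommutes with $\chi$. It therefore exchanges the two spaces in \eqref{count}.

In particular, the $\mathbf{256}$ of $SO(2,16)$ has $N_f=N_m=4$, and the Majorana--Weyl spinor of $SO(1,17)$ has $N_f=N_m=2$. Projecting the $\mathbf{256}$ on an eigenspace of $i\gamma$ leaves $N_f=N_m=2$, because $\Gamma_9\Gamma_f$ commutes with $i\gamma$. In \cite{SZ} all fields are first rewritten as $\mathbf{16}$'s and the left-handed ones are then kept. This is the condition $\chi=1$, which can be made covariant only in a field-dependent way. A condition of the type considered here is thus already implicit in the four-family count.

\medskip
\textbf{B.} \emph{If $\kappa=+1$ and the scalars in the condition are tensors of rank at most three, then $N_f$ and $N_m$ are both even.}

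Invariant tensors of a special orthogonal group are generated by the metric and the Levi-Civita tensor \cite{Weyl}. Those of $\mathbb R^{1,3}$ and $\mathbb R^{10}$ with at most three indices therefore involve only the metrics. Decomposing the vevs according to \eqref{split}, we see that they are all fixed by the simultaneous reflection of the directions $3$ and $9$. For $\kappa=+1$ this is a rotation by $\pi$ in $G$, which acts on spinors as
\begin{equation}
\exp\left(\tfrac\pi2\Gamma_3\Gamma_9\right)=\Gamma_3\Gamma_9 .
\end{equation}
Consequently $W$ is invariant under $\Gamma_a\Gamma_b$, $\Gamma_I\Gamma_J$ and $\Gamma_3\Gamma_9$. Their products generate the whole even Clifford algebra of $\mathbb R^{1,13}$, which is $\mathrm{Mat}_{32}(\mathbb H)\oplus\mathrm{Mat}_{32}(\mathbb H)$ \cite{LM}, with $\chi=\pm1$ on the two summands. The irreducible modules have real dimension 128, and the statement follows from \eqref{count}.

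The pairing of families known for $SO(1,13)$ is therefore not removed by the SSB. This applies to the $\mathbf{18}$, $\mathbf{153}$ and $\mathbf{170}$, which contain all the scalars used in \cite{SZ}.

\subsection{The Gauge Group}\label{sec:min}

An irreducible spinor has at most 128 real components for $p+q=14$, and at most 256 for $p+q=15,16$. In the latter cases half of them are mirrors, by \textbf{A}. Hence, whatever condition is imposed, three families in one irreducible spinor require
\begin{equation}\label{bound}
p+q\geq17 .
\end{equation}
For the unification with CG we ask that:
\begin{itemize}
\item the conformal group acts on $\mathbb R^{1,3}$ and two directions of $V_F$, and the orthogonal group of all the remaining directions is compact;
\item one irreducible spinor gives $N_f-N_m=3$, through a covariant condition built from tensors of rank at most three.
\end{itemize}
By \textbf{B} we need $\kappa=-1$, so that $G=SO(p,4)$ with $p\geq12$. For $p=12,13,14$ the irreducible spinors have 128, 256 and 512 real components \cite{LM}. By \textbf{A} they contain one, two and four families, respectively. The smallest candidate is therefore
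\begin{equation}
SO(14,4)\supset SO(2,4)\times SO(12).
\end{equation}
It has the same complexification as $SO(2,16)$ and the same subgroup $SO(2,4)\times SO(12)$. We now show that it meets both requirements.

\section{Unification with Three Families, Symmetry Breakings, and Flavour Separation}

\subsection{Scalars and Fermions}\label{sec:three}

The metric is now positive in the directions $1,2,3,5$ and negative in the directions $0,6,7,\dots,18$. We introduce a symmetric tensor $\Sigma$, whose traceless part is the $\mathbf{170}$, an adjoint $\Phi$, a complex vector $\varphi$ and a real vector $n$. They are constrained to the gauge orbit of
\begin{equation}\label{vev}
\Sigma^A{}_B=\mathrm{diag}(\mathbb I_6,-\mathbb I_{12}),\quad
\Phi^{56}=-\Phi^{65}=1,\quad
\varphi^A=\delta^A_7+i\delta^A_8,\quad n^A=\delta^A_5 ,
\end{equation}
where the other components of $\Phi$ vanish. Up to discrete factors, the breakings are
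\begin{equation}
SO(14,4)\xrightarrow{\ \Sigma\ }SO(2,4)\times SO(12)
\xrightarrow{\ \Phi,\,\varphi\ }L\times SO(1,1)\xrightarrow{\ n\ }L .
\end{equation}
The vector $\varphi$ takes over the role of the $\mathbf{77}$ of \cite{SZ}, and $n$ breaks the dilatation.

We choose the $512\times512$ matrices $\Gamma_A$ to be unitary, and write $\slashed v=v^A\Gamma_A$ and $\slashed\Phi=\frac12\Phi^{AB}\Gamma_A\Gamma_B$. The real algebra generated by the $\Gamma_A$ is $\mathrm{Mat}_{256}(\mathbb H)$ \cite{LM}. There is thus an antiunitary charge conjugation $\mathcal C$ with
\begin{equation}\label{C}
\mathcal C\,\Gamma_A=\Gamma_A\,\mathcal C,\qquad \mathcal C^2=-1 .
\end{equation}
Let $\Delta=\Gamma_5\Gamma_6$ and $J=\Gamma_7\Gamma_8$, so that $\Delta^2=1$ and $J^2=-1$. The fermions form a single Weyl spinor $\Psi\in S=\mathbf{256}$, defined by
\begin{equation}\label{Weylcond}
\gamma\rho\Delta J\,\Psi=-i\Psi .
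\end{equation}
Both $\mathcal C$ and $\Gamma_A$ reverse this eigenvalue, so $\Gamma_A\mathcal C$ maps $S$ to itself. We impose
\begin{equation}\label{cond}
\boxed{\ T\Psi\equiv\slashed\Phi\,\Psi+\slashed\varphi\,\mathcal C\Psi=\Psi\ }
\end{equation}
which is covariant because $\mathcal C$ commutes with the gauge transformations.

In the vacuum \eqref{vev} we have $T=t_1+t_2+t_3$, where
\begin{equation}
t_1=\Delta,\qquad t_2=\Gamma_7\,\mathcal C,\qquad t_3=i\Gamma_8\,\mathcal C .
\end{equation}
These real-linear operators commute with $L$, and $t_1$ commutes with the other two. Using \eqref{C}, $\mathcal C i=-i\mathcal C$ and $\Gamma_7^2=\Gamma_8^2=-1$, we find
\begin{equation}
\begin{aligned}
t_2^2&=\Gamma_7^2\,\mathcal C^2=1, & t_2t_3&=-i\Gamma_7\Gamma_8\,\mathcal C^2=iJ,\\
t_3^2&=\Gamma_8^2\,\mathcal C^2=1, & t_3t_2&=i\Gamma_8\Gamma_7\,\mathcal C^2=iJ .
\end{aligned}
\end{equation}
Moreover, \eqref{Weylcond} gives $\Delta J=i\chi$ on $S$. Altogether,
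\begin{equation}\label{talg}
t_r^2=1,\qquad [t_r,t_s]=0,\qquad t_2t_3=iJ,\qquad t_1t_2t_3=-\chi .
\end{equation}

The invertible operators $\Gamma_5\Gamma_9$, $\Gamma_7\Gamma_9$ and $\Gamma_8\Gamma_9$ anticommute with $t_1$, $t_2$ and $t_3$, respectively, and each commutes with the other two $t_r$. The eight joint eigenspaces of the $t_r$ therefore have the same real dimension, $512/8=64$. By \eqref{count} and \eqref{talg}, each is one family if the product of its three signs is $-1$, and one mirror otherwise. The $\mathbf{256}$ decomposes as
\begin{equation}
\begin{array}{c|c|c|c}
T&(t_1,t_2,t_3)&\chi&\text{content}\\ \hline
3&(+++)&-1&1\times\overline{\mathbf{16}}_L\rule{0pt}{2.7ex}\\
1&(-++),\ (+-+),\ (++-)&+1&3\times\mathbf{16}_L\\
-1&(+--),\ (-+-),\ (--+)&-1&3\times\overline{\mathbf{16}}_L\\
-3&(---)&+1&1\times\mathbf{16}_L
\end{array}
\end{equation}
Let $W_r$ be the eigenspace on which only $t_r$ is negative. The solutions of \eqref{cond} are then
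\begin{equation}\label{three}
\boxed{\ W=W_1\oplus W_2\oplus W_3=3\times\mathbf{16}_L\ }
\end{equation}
A single condition has thus removed the four mirrors together with the fourth family.

\subsection{Uniqueness of the Condition}\label{sec:unique}

In a nonlinear realization, sufficiently complicated conditions can select other spectra. It is therefore important that there is no such freedom at the lowest degree. The relevant products are
\begin{equation}
\begin{aligned}
\mathbf{256}\times\overline{\mathbf{256}}&=\mathbf1+\mathbf{153}+\mathbf{3060}+\mathbf{18564}+\mathbf{43758},\\
\mathbf{256}\times\mathbf{256}&=\mathbf{18}+\mathbf{816}+\mathbf{8568}+\mathbf{31824}+\mathbf{24310},
\end{aligned}
\end{equation}
which describe the linear and the antilinear maps of $S$, respectively. The singlet, the adjoint and the vector each occur once. The most general covariant equation with values in $S$, and of degree at most one in $\Phi$, $\varphi$ and $\bar\varphi$, is thus
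\begin{equation}\label{general}
\left(c_1\slashed\Phi+c_+\,\varphi^A\Gamma_A\mathcal C+c_-\,\bar\varphi^A\Gamma_A\mathcal C\right)\Psi=c_0\Psi ,
\end{equation}
with complex constants that are not all zero.

Let $S_{d,j}$ be the complex subspace on which $t_1=d$ and $iJ=j$, with $d,j=\pm1$. By \eqref{talg}, $S_{+,-}$ and $S_{-,+}$ contain two families each, and the other two subspaces contain the mirrors. On $S_{d,j}$ we have $t_3=jt_2$, and \eqref{general} becomes
\begin{equation}\label{block}
2c_j\,t_2\Psi=(c_0-d\,c_1)\Psi .
\end{equation}
Here $t_2$ is an antiunitary involution of $S_{d,j}$. If both coefficients in \eqref{block} vanish, the whole subspace survives. If they have equal nonzero modulus, the equation is a reality condition and half of it survives. Otherwise, taking norms gives $\Psi=0$.

Suppose that $N_f>2$. Then one of $S_{+,-}$ and $S_{-,+}$ survives entirely, and the other at least in part. If $S_{+,-}$ survives entirely, then $c_-=0$ and $c_0=c_1$. On $S_{-,+}$ the equation reads $c_+t_2\Psi=c_1\Psi$, so that $|c_+|=|c_1|$. This modulus is nonzero, since otherwise all four constants would vanish. Dividing by $c_1$ and absorbing a phase in $\varphi$, we obtain \eqref{cond}. If instead $S_{-,+}$ survives entirely, the same steps give $c_+=0$, $c_0=-c_1$ and $|c_-|=|c_1|\ne0$. This is \eqref{cond} after the renaming $\Phi\to-\Phi$, $\varphi\to\bar\varphi$.

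Therefore, \emph{every condition \eqref{general} that leaves more than two families leaves exactly three and no mirrors, and is equivalent to \eqref{cond}.} The statement refers to the scalars $\Phi$ and $\varphi$, which break $SO(12)$ to $SO(10)$. If $\varphi$ is replaced by a second adjoint with vev $J$, which leaves $SO(10)\times U(1)$ gauged, one can impose $(\Delta+iJ)\Psi=0$. By \eqref{talg} this is $\chi=1$, a covariant form of the four-family count of \cite{SZ}.

\subsection{The Action}\label{sec:action}

Since the gauge group is noncompact, we must check that the three families propagate with kinetic terms of the same sign. The projectors on the Lorentz and the GUT directions are
\begin{equation}
\Pi=\tfrac12(1+\Sigma)-\Phi^2,\qquad
\Pi'^A{}_B=\tfrac12(1-\Sigma)^A{}_B+\mathrm{Re}\,(\varphi^A\bar\varphi_B).
\end{equation}
With $\xi^A=n_B\Phi^{BA}$, whose vev is $\delta^A_6$, we define
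\begin{equation}
\begin{gathered}
E^A=\Pi^A{}_B\,D(n^B+\xi^B),\qquad g_{\mu\nu}=E^A_\mu E_{\nu A},\\
\mathcal E^{ABCD}=(-g)^{-1/2}\,\epsilon^{\mu\nu\rho\sigma}E_\mu^AE_\nu^BE_\rho^CE_\sigma^D ,
\end{gathered}
\end{equation}
where $\epsilon^{0123}=1$ and the metric is assumed nondegenerate. In the gauge \eqref{vev}, $E^a=e^a$ and the other components vanish. The rotation by $\pi$ in the $(0,9)$ plane fixes the vevs and reverses $e^0$, so we may take $\det e>0$. Then $\mathcal E^{abcd}=\epsilon^{abcd}$, and $\gamma$ has the covariant form $-\frac1{24}\mathcal E^{ABCD}\Gamma_A\Gamma_B\Gamma_C\Gamma_D$.

On $S$ we introduce the real bilinear forms
\begin{equation}
(\Psi,\Psi')=\mathrm{Re}\,\Psi^\dagger\Psi',\qquad
\langle\Psi,\Psi'\rangle=(\Psi,\beta\Psi'),\qquad \beta=\Gamma_1\Gamma_2\Gamma_3\Gamma_5 .
\end{equation}
The first is positive definite. The second is gauge invariant, because $\Gamma_A^\dagger=-\beta\Gamma_A\beta^{-1}$. Both are extended bilinearly to anticommuting real components. The invariant action is
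\begin{equation}\label{action}
\begin{aligned}
\mathcal S=\int\Big[\,&a_{CG}\,\mathcal E_{ABCD}F^{AB}\wedge F^{CD}
-\frac1{4g_{10}^2}\,\Pi'_{AC}\Pi'_{BD}F^{AB}\wedge *F^{CD}\\
&+\frac i6\,\big\langle\Psi,\slashed n\,\slashed E\wedge\slashed E\wedge\slashed E\wedge D\Psi\big\rangle\Big]+\mathcal S_\lambda .
\end{aligned}
\end{equation}
The fermionic term is a variant of that of \cite{NP}. The Lagrange multipliers in $\mathcal S_\lambda$ keep the scalars on the orbit of \eqref{vev}, and impose \eqref{cond} as well as $D\Sigma=0$ and $D\varphi=0$.

In the gauge \eqref{vev} all these constraints are algebraic and can be substituted in the action. The last two read $[A,\Sigma]=0$ and $A\varphi=0$, and leave precisely the gauge fields of $SO(2,4)\times SO(10)$. The first line of \eqref{action} becomes \eqref{SCG} plus the $SO(10)$ Yang--Mills action. In the second line we use $\beta\slashed n=\Gamma_1\Gamma_2\Gamma_3$ and $\frac16\slashed E^3=\sum_{a<b<c}e^a\wedge e^b\wedge e^c\,\Gamma_a\Gamma_b\Gamma_c$ to obtain
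\begin{equation}\label{LF}
\mathcal L_F=i\det e\;(\Psi,\alpha^aD_a\Psi),\qquad \alpha^0=1,\quad \alpha^k=\Gamma_0\Gamma_k ,
\end{equation}
where $k=1,2,3$ and $D_a=e_a{}^\mu D_\mu$.

The $\alpha^a$ and the $t_r$ are symmetric with respect to $(\cdot,\cdot)$, and each $\alpha^a$ commutes with each $t_r$. The generators $\Gamma_a\Gamma_5$ and $\Gamma_a\Gamma_6$ in $D$ anticommute with $\chi$. They map $W$ into its orthogonal complement and so drop out of \eqref{LF}. The dilatation field drops out too, since $\alpha^a\Delta$ is symmetric and the components of $\Psi$ anticommute. What remains is diagonal in the mutually orthogonal spaces $W_r$.

On each $W_r$ we use $\gamma$ as the imaginary unit. The $\alpha^k$ are then anticommuting Hermitian involutions with $\alpha^1\alpha^2\alpha^3=-\gamma$, so that $\alpha^k=-\sigma^k\otimes\mathbb I_{16}$ in an orthonormal basis. Hence
\begin{equation}
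\mathcal L_F=\frac i2\det e\sum_{r=1}^3\left[\psi_r^\dagger\bar\sigma^aD_a\psi_r-(D_a\psi_r)^\dagger\bar\sigma^a\psi_r\right],
\end{equation}
where $D$ now contains only $\omega$ and the $SO(10)$ gauge field. These are three canonically normalized left-handed $\mathbf{16}$'s. There are no fermionic ghosts and, as in any $SO(10)$ GUT, no perturbative gauge anomaly.

\subsection{Flavour Separation}\label{sec:flavour}

The condition \eqref{cond} and the action \eqref{action} have the global symmetry
\begin{equation}
\Psi\to e^{i\theta/2}\Psi,\qquad\varphi\to e^{i\theta}\varphi .
\end{equation}
This symmetry was not assumed in \eqref{general}, but follows from requiring more than two families. In the vacuum $[J/2,\slashed\varphi]=-i\slashed\varphi$, so the gauge rotation $e^{\theta J/2}$ restores the vev. A $U(1)_{\rm global}$ therefore remains unbroken, generated on the fermions by
\begin{equation}
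\gamma Q\equiv\tfrac12(i+J)=\tfrac i2\,(1-t_2t_3).
\end{equation}
Since $\gamma$ is the imaginary unit of the left-handed fields, $Q$ is their charge. It vanishes on $W_1$. On $W_2\oplus W_3$ it equals $-i\gamma$, whose eigenspaces $\pm1$ are exchanged by the antilinear $t_2$ and so contain one family each. Consequently, under $SO(10)\times U(1)_{\rm global}$,
\begin{equation}\label{charges}
\boxed{\ W=\mathbf{16}_L(1)+\mathbf{16}_L(0)+\mathbf{16}_L(-1)\ }
\end{equation}
The three families carry different conserved charges. Because $\sum Q=\sum Q^3=0$, the $SO(10)^2\,U(1)$, $U(1)^3$ and mixed gravitational anomalies all vanish.

Next we verify that the unified symmetry allows different masses. Let $H$ be a real vector with $\Pi'H=H$, that is, a $\mathbf{10}$ of $SO(10)$. The orthogonal maps $\Gamma_5\Gamma_7:W_1\to W_2$ and $i:W_2\to W_3$ commute with all even products of the $\Gamma_a$ and $\Gamma_I$, and identify $W$ with $\mathbb R^3\otimes W_1$. These maps and the projectors on the $W_r$ are vevs of covariant polynomials in $n$, $\Phi$, $\varphi$ and $\bar\varphi$. Thus, for any complex symmetric $3\times3$ matrix $y$, the operator $Y=\mathrm{Re}\,y+\gamma\,\mathrm{Im}\,y$ has a covariant form, and
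\begin{equation}\label{Yuk}
i\sqrt{-g}\,\langle\Psi,\slashed n\slashed H\,Y\Psi\rangle=i\det e\;(\Psi,\Gamma_1\Gamma_2\Gamma_3\slashed H\,Y\Psi)
\end{equation}
is gauge invariant. Each $\Gamma_1\Gamma_2\Gamma_3\Gamma_I$ is orthogonal with square $-1$, hence antisymmetric. It preserves the $W_r$ and anticommutes with $\gamma$, so it defines on $W_1$ the real part of a nonzero complex bilinear form. Since the $L$-invariant coupling $\mathbf{16}_L\,\mathbf{16}_L\,\mathbf{10}$ is unique, \eqref{Yuk} is the usual Yukawa term $y_{rs}\psi_r\psi_sH+\mathrm{h.c.}$, up to the normalization of $y$.

If the Yukawa terms are required to conserve $Q$, the equal spacing in \eqref{charges} gives a familiar Froggatt--Nielsen texture \cite{FN}. For example, take a complex $\mathbf{10}$ of charge $-2$, with the coupling of its conjugate forbidden as usual by a Peccei--Quinn symmetry, here $\Psi\to e^{\theta\gamma}\Psi$. Take also a singlet of charge $1$ with a small vev $\varepsilon$. In the basis \eqref{charges},
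\begin{equation}
y=\mathrm{diag}(1,\varepsilon,\varepsilon^2)\;y_0\;\mathrm{diag}(1,\varepsilon,\varepsilon^2),
\end{equation}
and for generic $y_0$ the masses scale as $1:|\varepsilon|^2:|\varepsilon|^4$. The values of $\varepsilon$ and $y_0$ are not predicted.

\subsection{Einstein Gravity and the $SO(2,16)$ Scheme}

For EG we hold $n$ fixed and gauge only its stabilizer, $SO(14,3)\supset SO(2,3)\times SO(12)$, under which the $\mathbf{256}$ stays irreducible. Then $A^a{}_5=0$, so that $b^a=-\frac14e^a$ and \eqref{SCG} is the MacDowell--Mansouri action of EG. The results \eqref{three} and \eqref{charges} are unchanged. This group is smaller than the $SO(1,17)$ of \cite{SZEG} and attains the bound \eqref{bound}.

In this case the equal coefficients in $T$ reflect a symmetry. The matrices $\hat\Gamma_A=i\Gamma_A\Gamma_5$, with $A\ne5$, are gamma matrices of $SO(14,3)$ on $S$. They commute with the quaternion units $\mathcal I_6=i$, $\mathcal I_7=-i\Gamma_5\mathcal C$ and $\mathcal I_8=\Gamma_5\mathcal C$. In terms of the three vectors $(\xi_6,\xi_7,\xi_8)=(\xi,\mathrm{Re}\,\varphi,\mathrm{Im}\,\varphi)$,
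\begin{equation}
T=\sum_{k=6}^8\xi_k^A\,\hat\Gamma_A\,\mathcal I_k .
\end{equation}
The condition is preserved when $\Psi$ is multiplied by a unit quaternion and the $\xi_k$ are rotated accordingly. A gauge rotation of the directions $6,7,8$ restores the vevs, so an $SU(2)$ acts on the families. Its Cartan generator is $Q$, and by \eqref{charges} they form a triplet.

For $SO(2,16)$, statement \textbf{B} shows that tensors of rank at most three do not suffice. Rank four does. We use $\gamma$, supplied either by $\mathcal E$ or by a scalar in the $\mathbf{3060}$. The real Clifford algebra is again $\mathrm{Mat}_{256}(\mathbb H)$, so \eqref{C} holds, but now $\Gamma_7^2=\Gamma_8^2=+1$. We take $\varphi^A=\delta^A_7-i\delta^A_8$ and impose
\begin{equation}
\slashed\Phi\,\Psi+\gamma\,\slashed\varphi\,\mathcal C\Psi=\Psi .
\end{equation}
The operators $t_1=\Delta$, $t_2=\gamma\Gamma_7\mathcal C$ and $t_3=-i\gamma\Gamma_8\mathcal C$ again satisfy \eqref{talg}, because $\gamma^2=-1$ compensates for the change of signature. Also $[J/2,\slashed\varphi]=-i\slashed\varphi$ still holds. The derivations of \eqref{three} and \eqref{charges} therefore apply unchanged.

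In the action we take $\beta=\Gamma_6\Gamma_0$, for which $\Gamma_A^\dagger=\beta\Gamma_A\beta^{-1}$. We also replace $\slashed n$ by $\slashed\xi\gamma$ and reverse the sign of the last term of $\Pi'$. Since $\beta\slashed\xi\gamma=\Gamma_1\Gamma_2\Gamma_3$ in the vacuum, the broken action is the same as before. Thus the gauge group and the fermion rep of \cite{SZ} also admit exactly three families. Finally, holding $\mathrm{Im}\,\varphi$ fixed reduces the gauge group to $SO(2,15)\supset SO(2,4)\times SO(11)$, without changing the broken action or the irreducibility of the spinor. Once $\gamma$ is allowed in the condition, the bound \eqref{bound} is attained for CG as well.

\subsection{Fuzzy Gravity}

As in \cite{SZ}, we start from $SO(2,4)\times SO(12)$ with fermions in $(\mathbf4,\mathbf{32}')+(\overline{\mathbf4},\mathbf{32})$. The two Weyl spinors $\mathbf{32}$ and $\mathbf{32}'$ of $SO(12)$ are each self-conjugate. After conjugating the second multiplet, the fermions form one $4\times64$ matrix $\psi$ in the $(\mathbf4,\mathbf{32}'+\mathbf{32})$.

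Let $\tau_1,\dots,\tau_{12}$ be Hermitian gamma matrices of $SO(12)$, the first ten belonging to $SO(10)$. We fix the sign of the chirality $\tau_{13}$ so that $i\tau_{11}\tau_{12}\tau_{13}$, which is the $SO(10)$ chirality up to a sign, equals $-1$ on the $\mathbf{16}$. A complex vector of $SO(12)$ with vev $(0,\dots,0,1,i)$ defines
\begin{equation}
B=\tfrac12\varphi^m\tau_m(1+\tau_{13})+\mathrm{h.c.},\qquad
\langle B\rangle=\tau_{11}+i\tau_{12}\tau_{13}.
\end{equation}
The two terms of $\langle B\rangle$ are commuting involutions that commute with $SO(10)$. They and their product are traceless, so their four joint eigenspaces have dimension 16. Hence $\langle B\rangle$ vanishes on two $\mathbf{16}$'s, and takes the values $+2$ and $-2$ on one $\overline{\mathbf{16}}$ each.

On the fuzzy space all entries belong to $\mathcal A$. We let $\tilde B$ be a matrix scalar with vev $1_{\mathcal A}\otimes\langle B\rangle^T$, and impose
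\begin{equation}
\Phi\,\psi+\psi\,\tilde B=\psi .
\end{equation}
Under $\psi\to U\psi V^{-1}$, $\Phi\to U\Phi U^{-1}$ and $\tilde B\to V\tilde BV^{-1}$, this equation is covariant without any reordering of factors. It therefore meets the requirement of Section \ref{sec:FG}. By \eqref{fuzzyvev}, the only pairs of eigenvalues of $\Phi$ and $\tilde B$ that add up to one are $(1,0)$ and $(-1,2)$. The surviving fields are
\begin{equation}
2\times\mathbf{16}_L+\overline{\mathbf{16}}_R=3\times\mathbf{16}_L ,
\end{equation}
with arbitrary entries in $\mathcal A$. Like the corresponding statement in \cite{SZ}, this concerns the field content. We do not treat the noncommutative fermion action or the breaking of the additional $U(1)$ of FG.

\section{Conclusions}

The unification of CG with the $SO(10)$ GUT in \cite{SZ} led to four families, with their flavour separation left open. We have shown that the even number cannot be avoided in $SO(2,16)$ or $SO(1,17)$ by any covariant condition built from tensors of rank at most three. The smallest group that avoids it, under the requirements of Section \ref{sec:min}, is $SO(14,4)$. There one Weyl spinor and the condition \eqref{cond} give exactly three chiral families, with canonical kinetic terms and the anomaly-free flavour charges $1,0,-1$. No inequivalent condition of the form \eqref{general} leaves more than two families.

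The same three families are obtained for EG from $SO(14,3)$, and for CG from $SO(2,16)$ or $SO(2,15)$ when a rank-four tensor is used. No orthogonal group with $p+q<17$ contains three families in one irreducible spinor. For FG the condition becomes a linear matrix equation, which again leaves three families.

The condition on the fermions is part of the definition of the theory, as are the constraints on the scalars. By statement \textbf{A} it cannot be replaced by mass terms, and we have not derived it from a dynamics with unconstrained scalars. That question remains open, together with the quantization of the gravitational sector and a fit of the fermion masses and mixings.

\paragraph{Data Availability Statement:} This work is analytical and neither uses nor produces data.

\end{document}
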